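\documentclass[leqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\defof}[1]{\textbf{#1}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\UU}{\mathfrak{U}}
\newcommand{\Mat}{\mathrm{Mat}}
\DeclareMathOperator\codim{codim}
\DeclareMathOperator\ec{ec}
\DeclareMathOperator\rk{rk}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{cex}[thm]{Counterexample}

\title{Positroids Have Expected Codimension:\\ A Column-by-Column Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A point of the Grassmannian $G(k,n)$ is represented by a $k\times n$ matrix,
and the linear dependences among its columns form a \defof{matroid}. The
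closure of the locus with a given matroid $M$ is the \defof{matroid variety}
$X(M)$. One can guess its codimension by choosing the columns one after
another and adding up the number of conditions that each has to satisfy.
This recipe appears informally in work of Feh\'er, N\'emethi and Rim\'anyi
\cite[3.3]{fnr}. Ford turned it into a matroid invariant, the
\defof{expected codimension} $\ec(M)$, and proved that it is the true
codimension whenever $M$ is a \defof{positroid}
(\cite[Theorem 6.10]{thesis}; see also \cite{ford}). This paper gives a
short, self-contained proof of that theorem. (The thesis \cite{thesis} also
has a separate part on geometric shifts in rank 3, which we do not treat.)

Ford's proof is the only earlier one we know of, and later work such as
\cite{marcott,wakefield,lm} quotes it. It attaches a version of $\ec$ to every
family of subsets and determines how that number changes when a set is
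dropped from the family. A study of the connected components of restrictions
and contractions then reduces the family to the cyclic intervals. The
resulting sum is identified with the length of an affine permutation.
Finally, that length is the codimension by a theorem of Knutson, Lam and
Speyer \cite[Theorem 5.9]{kls}, which rests on the geometry of Richardson
varieties.

We need none of these steps, because for a positroid the informal recipe can
be carried out literally. Once the first $m-1$ columns are chosen, the $m$th
is confined to a linear subspace. We show that the codimension of this
subspace is always the contribution to $\ec$ of the sets whose largest element
is $m$. The theorem follows by adding over $m$. The argument uses basic matroid
theory, one three-term Pl\"ucker relation, and linear algebra in vector
bundles. It also shows that the locus of points with a given positroid is
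smooth and irreducible, as was known from \cite{kls}.

Some of the ingredients are borrowed. Positivity enters only through da
Silva's noncrossing property \cite[Chapter 4, Theorem 1.1]{dasilva}, as
presented by Ardila, Rinc\'on and Williams \cite[Theorem 5.2]{arw}; we reprove
it as Lemma \ref{lem:noncrossing}. Ford's connectivity lemmas rule out the
same crossing pattern. Building a realization space one element at a time is
a familiar technique, used for ``inductively connected'' arrangements and
matroids in \cite{ny,lm}. A recursion for $\ec$ was obtained by Wakefield
\cite{wakefield} from chain Tutte polynomials. What is added here is Lemma
\ref{lem:interval}, together with its use in Lemma \ref{lem:onecolumn} to
compute the expected and the actual number of conditions at the same time.

Throughout, $[m]=\{1,\ldots,m\}$, with $[0]=\varnothing$. The Pl\"ucker
coordinate $p_S$ is the maximal minor on the columns in $S$, taken in
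increasing order. Varieties are complex and carry their reduced structure.

\section{Matroid Varieties and Expected Codimension}

Let $M$ be a matroid of rank $k$ on $[n]$. The \defof{closure} of a set $S$ is
$\overline S=\{x:\rk(S\cup\{x\})=\rk S\}$. A \defof{circuit} is a minimal
dependent set, and a \defof{hyperplane} is a closed set of rank $k-1$. We use
two basic facts about an element $x\notin S$. If $x\in\overline S$, some
circuit $C$ satisfies $x\in C\subseteq S\cup\{x\}$. If $x\notin\overline S$,
some hyperplane contains $S$ but not $x$.

\begin{defn}
For a matrix $v=(v_1,\ldots,v_m)\in\Mat_{k\times m}$ and $S\subseteq[m]$, let
$V_S\subseteq\C^k$ be the span of the columns $v_i$ with $i\in S$. For
$0\le m\le n$, the \defof{$m$th realization space} of $M$ is the locally closed
set
\[R_m=\{v\in\Mat_{k\times m}:\dim V_S=\rk S\text{ for all }S\subseteq[m]\}.\]
The image of $R_n$ in $G(k,n)$ is the \defof{open matroid variety}
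$X^\circ(M)$, and $X(M)$ is its closure.
\end{defn}

If we fix a basis of $M$, each point of $X^\circ(M)$ has exactly one
representative with the identity matrix in those columns. Hence
$R_n\cong GL_k\times X^\circ(M)$.

\begin{defn}[{\cite[Definition 6.1]{thesis}}]
Put $c(S)=\#S-\rk S$, and define integers $a(S)$ recursively by
$\sum_{T\subseteq S}a(T)=c(S)$. The \defof{expected codimension} of $M$ is
\[\ec(M)=\sum_{S\subseteq[n]}(k-\rk S)\,a(S).\]
\end{defn}

By M\"obius inversion, $a(S)=\sum_{T\subseteq S}(-1)^{\#S-\#T}c(T)$.

\section{Expected Codimension by Columns}

In this section $M$ is still an arbitrary matroid. We first divide $\ec(M)$
among the columns.

\begin{defn}
For $m\in[n]$, let $\UU_m=\{S\subseteq[m-1]:m\in\overline S\}$. The
\defof{expected number of conditions on column $m$} is
\[\delta_m=\sum_{\substack{T,S\in\UU_m\\T\subseteq S}}
(-1)^{\#S-\#T}(k-\rk S).\]
\end{defn}

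The family $\UU_m$ records the same data as Crapo's modular cut \cite{crapo}
for the element $m$. Note that it is closed under passing to supersets inside
$[m-1]$.

\begin{prop}
\label{prop:sum}
We have $\ec(M)=\delta_1+\cdots+\delta_n$.
\end{prop}
\begin{proof}
For $T\subseteq[m-1]$, the difference $c(T\cup\{m\})-c(T)$ is $1$ if
$T\in\UU_m$ and $0$ otherwise. So for $S\subseteq[m-1]$, pairing $T$ with
$T\cup\{m\}$ gives
\[a(S\cup\{m\})=\sum_{T\subseteq S,\ T\in\UU_m}(-1)^{\#S-\#T}.\]
This sum is empty unless $S\in\UU_m$, and in that case
$\rk(S\cup\{m\})=\rk S$. The sets with largest element $m$ therefore
contribute $\delta_m$ to $\ec(M)$. The empty set contributes $0$.
\end{proof}

We will evaluate $\delta_m$ with a standard sign-reversing involution.

\begin{lem}
\label{lem:cancel}
Let $I\in\UU_m$, and let $f:\UU_m\to\Z$ satisfy $f(S)=f(S\cup I)$ for all
$S\in\UU_m$. Then
\[\sum_{\substack{T,S\in\UU_m\\T\subseteq S}}(-1)^{\#S-\#T}f(S)=f(I).\]
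\end{lem}
\begin{proof}
Fix $T\in\UU_m$ not containing $I$, and choose $x\in I-T$. Adding or removing
$x$ pairs off the supersets $S$ of $T$. It reverses the sign and preserves
$S\cup I$, hence also $f(S)$, so the terms with this $T$ cancel. What remains
is the sum over all $I\subseteq T\subseteq S\subseteq[m-1]$. For fixed $S$, the
sum over $T$ vanishes unless $S=I$.
\end{proof}

\section{Positroids}

Following Postnikov \cite{postnikov}, a \defof{positroid} is the matroid of a
real $k\times n$ matrix of rank $k$ whose maximal minors are all nonnegative.
This is the second of the equivalent descriptions listed in
\cite[Chapter 4]{thesis}. Our goal is the following statement.

\begin{thm}
\label{thm:main}
Let $P$ be a positroid of rank $k$ on $[n]$. Then $X^\circ(P)$ is smooth and
irreducible, and the codimension of $X(P)$ in $G(k,n)$ is $\ec(P)$.
\end{thm}

The proof takes three lemmas. In all of them, the notation of the previous
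sections refers to $P$.

\begin{lem}[da Silva]
\label{lem:noncrossing}
Let $C$ be a circuit contained in a hyperplane $H$. There are no elements
$w<x<y<z$ with $w,y\notin H$ and $x,z\in C$.
\end{lem}
\begin{proof}
Suppose there are. Extend $C-\{z\}$ to a basis $B\cup\{x\}$ of $H$, where
$\#B=k-2$. Since $C$ is a circuit, $B\cup\{z\}$ is a basis of $H$ too. Adding
$w$ or $y$ to either of these sets gives a basis of $P$. Now evaluate the
Pl\"ucker relation
\[p_{B\cup\{w,y\}}\,p_{B\cup\{x,z\}}
=p_{B\cup\{w,x\}}\,p_{B\cup\{y,z\}}+p_{B\cup\{w,z\}}\,p_{B\cup\{x,y\}}\]
on a matrix with nonnegative maximal minors and matroid $P$. The right side is
positive. The left side is zero, because $B\cup\{x,z\}\subseteq H$.
\end{proof}

For $j\in[n]$, set
\[f_j(S)=\rk(S\cup[j])-\rk(S\cup[j-1]).\]
This is $0$ if $j$ is in the closure of $S\cup[j-1]$, and $1$ otherwise. The
next lemma says that Lemma \ref{lem:cancel} applies to these functions.

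\begin{lem}
\label{lem:interval}
Suppose $\UU_m$ is nonempty and $1\le j<m$. There is a set $I_j\in\UU_m$
containing $[j-1]$ such that $f_j(S)=f_j(S\cup I_j)$ for all $S\in\UU_m$.
\end{lem}
\begin{proof}
The sets
\[J_t=[j-1]\cup\{i:t<i<m\},\qquad j-1\le t\le m-1,\]
form a chain whose largest member $[m-1]$ lies in $\UU_m$. Let $I_j$ be the
smallest member of the chain that lies in $\UU_m$.

Take $S\in\UU_m$. If $f_j(S)=0$, then $f_j(S\cup I_j)=0$, since closure
preserves inclusions. So suppose $f_j(S)=1$, and choose a hyperplane $H$
containing $S\cup[j-1]$ but not $j$. It is enough to show that
$I_j\subseteq H$, as this forces $f_j(S\cup I_j)=1$.

Let $t$ be the largest element of $[m-1]-H$. Then $t\ge j$ and
$J_t\subseteq H$. Since $m\in\overline S\subseteq H$, there is a circuit $C$
with $m\in C\subseteq S\cup\{m\}\subseteq H$. Neither $j$ nor $t$ is in $C$,
and an element $x\in C$ with $j<x<t<m$ would contradict Lemma
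\ref{lem:noncrossing}. Thus $C-\{m\}\subseteq J_t$. It follows that
$J_t\in\UU_m$, and so $I_j\subseteq J_t\subseteq H$.
\end{proof}

We can now show that the expected number of conditions on a column is the
actual number, however the earlier columns were chosen.

\begin{lem}
\label{lem:onecolumn}
For every $v\in R_{m-1}$, the subspace
\[L(v)=\bigcap_{S\in\UU_m}V_S\]
has codimension $\delta_m$ in $\C^k$.
\end{lem}
\begin{proof}
If $\UU_m$ is empty, then $L(v)=\C^k$ and $\delta_m=0$. Otherwise we show that
both numbers equal
\begin{equation}
\label{eq:common}
k-\rk[m-1]+\sum_{j=1}^{m-1}f_j(I_j).
\end{equation}

For $S\subseteq[m-1]$, telescoping gives
\[k-\rk S=(k-\rk[m-1])+\sum_{j=1}^{m-1}f_j(S).\]
Substitute this into the definition of $\delta_m$, and apply Lemma
\ref{lem:cancel} with $I=[m-1]$ for the constant term and with $I=I_j$ for
$f_j$. The result is \eqref{eq:common}.

To find the codimension, put $L_j=\bigcap_{S\in\UU_m}V_{S\cup[j]}$, so that
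\[L(v)=L_0\subseteq L_1\subseteq\cdots\subseteq L_{m-1}=V_{[m-1]}.\]
Fix $j\in[m-1]$ and write $I=I_j$. We claim that
\[L_j+V_I=V_{I\cup\{j\}}\qquad\text{and}\qquad L_j\cap V_I=L_{j-1}.\]
Since $I$ lies in $\UU_m$ and contains $[j-1]$, we have
$v_j\in L_j\subseteq V_{I\cup\{j\}}$ and $L_{j-1}\subseteq V_I$. This gives the
first equality and the inclusion $\supseteq$ in the second.

For the other inclusion, suppose that $w\in L_j\cap V_I$ but
$w\notin V_{S\cup[j-1]}$ for some $S\in\UU_m$. As $w\in V_{S\cup[j]}$, we can
write $w=u+\lambda v_j$ with $u\in V_{S\cup[j-1]}$. Necessarily $\lambda\ne0$
and $v_j\notin V_{S\cup[j-1]}$, so $f_j(S)=1$. But $v_j=(w-u)/\lambda$ lies in
$V_{S\cup I}$, so $f_j(S\cup I)=0$. This contradicts Lemma \ref{lem:interval}
and proves the claim.

The claim gives $L_j/L_{j-1}\cong V_{I\cup\{j\}}/V_I$, which has dimension
$f_j(I_j)$. Summing over $j$ shows that $\codim L(v)$ is \eqref{eq:common}.
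\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show by induction that $R_m$ is smooth and irreducible of dimension
$km-(\delta_1+\cdots+\delta_m)$. The space $R_0$ is a point.

Let $m\ge1$. Recall that if a map of vector bundles on a variety has constant
rank, then its image and kernel are subbundles. Over $R_{m-1}$ each $V_S$ has
constant dimension, so it is a subbundle of the trivial bundle with fiber
$\C^k$. The bundle map
\[\C^k\to\bigoplus_{S\in\UU_m}\C^k/V_S\]
has kernel $L(v)$ at $v$, so it has constant rank $\delta_m$ by Lemma
\ref{lem:onecolumn}. Therefore
\[E=\{(v,w)\in R_{m-1}\times\C^k:w\in L(v)\}\]
is a vector bundle of rank $k-\delta_m$ over $R_{m-1}$. In particular it is
smooth and irreducible of the required dimension.

A pair $(v,w)\in R_{m-1}\times\C^k$ lies in $R_m$ exactly when $w\in V_S$ for
all $S\in\UU_m$ and $w\notin V_S$ for all other $S\subseteq[m-1]$. So $R_m$ is
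an open subset of $E$. It is nonempty, since it contains the first $m$ columns
of any matrix with matroid $P$. This completes the induction.

By Proposition \ref{prop:sum}, $\dim R_n=kn-\ec(P)$. Since
$R_n\cong GL_k\times X^\circ(P)$, the variety $X^\circ(P)$ is smooth and
irreducible of dimension $k(n-k)-\ec(P)$. Its closure $X(P)$ has the same
dimension.
\end{proof}

We end by running the count on two configurations from \cite{thesis}.

\begin{exmp}
Number the corners and edge midpoints of a square in cyclic order, with even
numbers at the corners. This gives a positroid of rank 3 on $[8]$ whose
three-point lines are $234$, $456$, $678$ and $812$. For $m=8$ we find
$I_1=\{6,7\}$, $I_2=\{1,6,7\}$, and $I_j=[j-1]$ for $j\ge3$. Only $j=1$ and
$j=3$ contribute to \eqref{eq:common}, one for each edge through the corner
$8$, so $\delta_8=2$. The other nonzero terms are $\delta_4=\delta_6=1$, and
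the codimension is $4$.
\end{exmp}

\begin{cex}
Lemma \ref{lem:onecolumn} fails for general realizable matroids. In the Pappus
matroid, the last point lies on three three-point lines. The only members of
$\UU_9$ of rank less than $3$ are the three pairs of earlier points on those
lines, so $\delta_9=3$. But if $v$ consists of the first eight columns of a
realization, then $L(v)$ is spanned by the ninth column and has codimension
$2$.
\end{cex}

\begin{thebibliography}{99}

\bibitem{arw} F.~Ardila, F.~Rinc\'on and L.~Williams. Positively oriented
matroids are realizable. \emph{J. Eur. Math. Soc.} 19 (2017), 815--833.

\bibitem{crapo} H.~Crapo. Single-element extensions of matroids.
\emph{J. Res. Nat. Bur. Standards} 69B (1965), 55--65.

\bibitem{dasilva} I.~P.~F. da Silva. \emph{Quelques propri\'et\'es des
matro\"ides orient\'es}. Ph.D. thesis, Universit\'e Paris VI, 1987.

\bibitem{fnr} L.~M. Feh\'er, A.~N\'emethi and R.~Rim\'anyi. Equivariant classes
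of matrix matroid varieties. \emph{Comment. Math. Helv.} 87 (2012), 861--889.

\bibitem{thesis} N.~Ford. \emph{Geometric Shifts and Positroid Varieties}.
Ph.D. thesis, University of Michigan, 2014. arXiv:1508.01935.

\bibitem{ford} N.~Ford. The expected codimension of a matroid variety.
\emph{J. Algebraic Combin.} 41 (2015), 29--47. arXiv:1309.0460.

\bibitem{kls} A.~Knutson, T.~Lam and D.~E. Speyer. Positroid varieties:
juggling and geometry. \emph{Compos. Math.} 149 (2013), 1710--1752.

\bibitem{lm} E.~Liwski and F.~Mohammadi. Irreducibility, smoothness, and
connectivity of realization spaces of matroids and hyperplane arrangements.
arXiv:2410.22175.

\bibitem{marcott} C.~Marcott. Basis shape loci and the positive Grassmannian.
arXiv:1904.13361.

\bibitem{ny} S.~Nazir and M.~Yoshinaga. On the connectivity of the realization
spaces of line arrangements. \emph{Ann. Sc. Norm. Super. Pisa Cl. Sci.} (5) 11
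(2012), 921--937.

\bibitem{postnikov} A.~Postnikov. Total positivity, Grassmannians, and
networks. arXiv:math/0609764.

\bibitem{wakefield} M.~Wakefield. Chain Tutte polynomials. arXiv:2305.02874.

\end{thebibliography}

\end{document}
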